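# Universal finite-size effects in two-dimensional Coulomb gases confined by hard walls of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional Coulomb gas of pointlike particles, with finitely many species carrying commensurate charges of both signs. No charge symmetry is assumed. The gas fills a smooth connected planar container of size $R$ and Euler number $\chi$, bounded by plain hard walls. We combine a convergent cluster expansion with a conformal map of each wall onto a cylinder. This proves that, at every temperature above a threshold independent of the container, the dimensionless grand potential contains the universal term $(\chi/6)\ln R$. The shape dependence of the constant term is also universal and is found explicitly. The remainder is of order $1/R$, up to logarithms. For the asymmetric two-component gas of $N$ particles, the logarithmic term of the canonical free energy is $(\chi/12+1/2)\ln N$.

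## 1. Introduction

Conformal invariance predicts that the free energy of a two-dimensional (2D) critical system of size $R$ contains a universal multiple of $\ln R$ [1]. Jancovici, Manificat and Pisani [2] argued that a conducting 2D Coulomb fluid has such a term too, with the sign opposite to that of the massless Gaussian field. In terms of the grand partition function $\Xi$,

$$-\ln\Xi=AR^2+BR+\frac{\chi}{6}\ln R+\dots, \tag{1.1}$$

where $\chi$ is the Euler number of the container. They checked (1.1) at the exactly solvable temperature.

Away from that temperature, the derivations of (1.1) have relied on special geometries or on limits. Šamaj [3] treated the asymmetric gas with charges $+1$ and $-1/Q$ on a sphere, by stereographic projection and a formal Mayer series, and asked whether other geometries could be handled. Šamaj and Jancovici [4] treated the symmetric gas in a disk, using Möbius invariance and a diagrammatic sum rule. Torres and Téllez [5] obtained (1.1) in the Debye–Hückel limit, for closed surfaces and for conducting walls of any shape.

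Rigorous expansions of this precision are available for the determinantal one-component plasma. There Byun, Hedenmalm, Wennman and Yoo [6] recently proved the prediction of Zabrodin and Wiegmann [7] for general regular connected droplets. A high-temperature fluid phase of the one-component plasma was established in [8]. For the symmetric two-component plasma above collapse, the extensive part of the free energy was obtained in [9]. We know of no earlier proof of (1.1) for a gas with hard walls on an interval of temperatures.

In the present paper we give such a proof and also determine the constant term. Let the charges $q_\sigma$ be nonzero integers of both signs, with greatest common divisor 1, and let $z_\sigma>0$ be the fugacities. In a container $\Omega$,

$$\Xi(\Omega)=\sum_{\{N_\sigma\}:\,\sum q_\sigma N_\sigma=0}\ \prod_\sigma\frac{z_\sigma^{N_\sigma}}{N_\sigma!}\int_{\Omega^N}\prod_{i<j}|x_i-x_j|^{\beta q_iq_j}\,dx,\qquad N=\sum_\sigma N_\sigma . \tag{1.2}$$

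The model of [3] has charges $(Q,-1)$, and its inverse temperature is our $\beta Q^2$. We take $\Omega=R\Omega_1$, where $\Omega_1$ is any bounded connected planar domain with $C^\infty$ boundary. We shall prove that there is $\beta_0>0$, independent of $\Omega_1$, such that for each fixed $0<\beta<\beta_0$, as $R\to\infty$,

$$\begin{aligned}-\ln\Xi={}&-\beta p|\Omega_1|R^2+\beta\gamma|\partial\Omega_1|R+\frac\chi6\ln R+a\chi\\&-\frac12\ln\frac{\beta\,\det(-\Delta_{\Omega_1})\,{\det}'\mathsf N}{|\partial\Omega_1|}+O\!\left(\frac{(\ln R)^M}{R}\right).\end{aligned} \tag{1.3}$$

The pressure $p$, the surface tension $\gamma$ and the numbers $a$, $M$ do not depend on the container. Here $\Delta_{\Omega_1}$ is the Dirichlet Laplacian, and $\mathsf N$ is the sum of the interior and exterior Dirichlet-to-Neumann operators of $\partial\Omega_1$. The determinants are zeta-regularized, and the prime omits the zero mode.

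The expansion we use follows the mean-field method of Glimm, Jaffe and Spencer [10]. It was applied to Debye screening by Brydges and Federbush [11] and, in 2D, by Yang [12]. The closest work is that of Federbush and Kennedy [13], who treated a symmetric 3D gas in an insulating ball. The difficulty with plain walls is that correlations along them decay only as a power [14], and these tails could contribute to the terms we seek. We control them by a local version of the conformal mapping idea of [3].

The paper is organized as follows. In section 2 we factor out the Debye–Hückel partition function and find its asymptotics. Section 3 constructs the cluster expansion of the remaining factor. Section 4 shows that this factor contributes only area, perimeter and Euler-number terms. The canonical ensemble is treated in section 5, and the results are assembled in section 6.

## 2. Grand-canonical ensemble

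Put $b^2=2\pi\beta$ and $\zeta_\sigma=b^2z_\sigma(e^{\gamma_E}/2)^{\beta q_\sigma^2/2}$, where $\gamma_E$ is Euler's constant. By neutrality, $\Xi$ is unchanged under $z_\sigma\to z_\sigma e^{yq_\sigma}$. Dilating the unit of length by $l$ multiplies $z_\sigma$ by $l^{2-\beta q_\sigma^2/2}$. We use these two freedoms to arrange

$$\sum_\sigma q_\sigma\zeta_\sigma=0,\qquad\sum_\sigma q_\sigma^2\zeta_\sigma=1, \tag{2.1}$$

so that the Debye length is unity.

The threshold $\beta_0$ will depend only on the charges and on a positive lower bound for the $\zeta_\sigma$. For two species, (2.1) fixes the $\zeta_\sigma$. For more species and given original fugacities, $\ln l=O(|\ln b|)$, so the $\zeta_\sigma$ have positive limits as $\beta\to0$. The letters $M$ and $c$ denote large and small positive constants.

Let $\langle\cdot\rangle$ be the average over the massless Gaussian field $\phi$ with action $\frac12\int|\nabla\phi|^2$. Wick products are always taken with respect to the bulk Debye–Hückel covariance

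$$C_0(x-y)=\frac{1}{2\pi}K_0(|x-y|).$$

The sine-Gordon transformation [15] gives

$$\Xi=e^{|\Omega|\sum\zeta_\sigma/b^2}\,\frac b{2\pi}\int_0^{2\pi/b}dy\,\Big\langle e^{\int_\Omega U(\phi+y)}\Big\rangle,\qquad U(\phi)=\frac1{b^2}\sum_\sigma\zeta_\sigma\big({:}e^{iq_\sigma b\phi}{:}-1\big). \tag{2.2}$$

The $y$ integral enforces neutrality. The exponential moments needed to sum the fugacity series are supplied by the proof of (3.8) below. For a mass profile $\mu\ge0$, define the Gaussian partition function $Z_G$, and define $W$, by

$$Z_G[\mu]=\int_{-\infty}^{\infty}dy\,\Big\langle e^{-\frac12\int\mu\,{:}(\phi+y)^2{:}}\Big\rangle,\qquad \Xi=e^{|\Omega|\sum\zeta_\sigma/b^2}\,\frac b{2\pi}\,Z_G[1_\Omega]\,e^{W}. \tag{2.3}$$

We work in a window $R_*\le R\le4R_*$ and put $D=(\ln R_*)^2$. The sign $\approx$ means equality up to $O(D^M/R)$. The symbol "loc" stands for a linear combination of $|\Omega|$, $|\partial\Omega|$ and $\chi$ whose coefficients may depend on $R_*$ but not on the container.

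*Wall coordinates.* Parametrize each boundary curve by arc length, with $\Omega$ on its left, and truncate its Fourier series at order $\sqrt R$. The error, with all its derivatives, is smaller than every power of $R$. Shifting the argument by $\pm iR^{-3}$ gives two analytic containers, one inside $\Omega$ and one containing it. Now $\Xi$ increases with the container, and the determinants depend smoothly on the boundary. It therefore suffices to prove (1.3) for these two containers.

After reparametrization by arc length $s$, a wall of length $L$ is the image of $t=0$ under a conformal map $\Phi(s+it)$. This map is defined for $s\in\mathbb R/L\mathbb Z$ and $|t|\le6D$, and $\Phi^{(j)}=O(R^{1-j})$. If $k(s)$ is the curvature and $d$ the signed distance to the wall, then

$$|\Phi'|^2=1-2kt+O(D^2/R^2),\qquad d=t-\tfrac12kt^2+O(D^3/R^2). \tag{2.4}$$

The integral $\oint k\,ds$ is $2\pi$ for the outer wall and $-2\pi$ for each hole, so its total is $2\pi\chi$.

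Let $\mu'=|\Phi'|^{-2}$ in the layers $0<t<5D$, and $\mu'=1_\Omega$ elsewhere. In the coordinates $(s,t)$ this is the unit mass in each layer. We write $C=(-\Delta+1_\Omega)^{-1}$ and $C'=(-\Delta+\mu')^{-1}$.

*Green functions.* Both kernels are positive, and $C1_\Omega=C'\mu'=1$. Let $\tilde d$ be a unit-scale smoothing of $\max(d,0)$ that vanishes outside $\Omega$. For small $c$, the functions $w=e^{\pm c\tilde d}$ satisfy $(-\Delta+1_\Omega)w\ge\frac12w1_\Omega$. The maximum principle gives

$$\int_\Omega C(x,y)\,e^{c|\tilde d(x)-\tilde d(y)|}\,dy\le4\qquad(x\in\mathbb R^2), \tag{2.5}$$

and likewise for $C'$. Harnack's inequality turns this into a pointwise bound for $|x-y|\ge1$. Comparison in a unit disk then shows that $C-C_0$ is bounded on and near $\Omega$.

We divide the container into closed *blocks* $B$, which are uniformly bi-Lipschitz images of the unit square. Two blocks are *neighbours* if their distance is at most 1. Let $\|C\|_{BB'}$ be the infimum of $\sum_i\|f_i\|_\infty\|g_i\|_\infty$ over all representations $C=\sum_if_i\otimes g_i$ on $B\times B'$. For non-neighbours,

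$$\|C\|_{BB'}\le M\int_B\int_{B'}C. \tag{2.6}$$

Indeed, $C$ solves the homogeneous equation in each variable near $B\times B'$. Harnack's inequality and interior elliptic estimates bound its local $H^2\otimes H^2$ norm. After a smooth cutoff, its Fourier series therefore converges absolutely.

On the half-cylinder $t>0$, put $P=-i\partial_s$ and $H=e^{-t\sqrt{P^2+1}}$. Given a boundary operator $\Lambda\ge0$, the Green function of the form $\int_{t>0}(|\nabla\phi|^2+\phi^2)+(\phi,\Lambda\phi)_{t=0}$ is

$$C_\Lambda=C^{\rm Dir}_{\rm cyl}+H\big(\sqrt{P^2+1}+\Lambda\big)^{-1}H^*, \tag{2.7}$$

where "Dir" denotes Dirichlet conditions at the wall. An empty half-cylinder behind the wall gives $\Lambda=|P|$. The actual vacuum behind it gives $\Lambda_{\rm ext}=|P|+S$.

To estimate $S$, map that vacuum region conformally onto a disk, with boundary angle $\vartheta(s)$. By conformal invariance of the Dirichlet integral, the kernel of $S$ is a constant multiple of

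$$\partial_s\partial_{s'}\ln\left|\frac{\sin\frac12(\vartheta(s)-\vartheta(s'))}{\sin(\pi(s-s')/L)}\right|.$$

By the Kellogg–Warschawski theorem, this is $L^{-2}$ times a uniformly smooth function of $(s/L,s'/L)$. In the orthonormal Fourier basis, therefore, $\sum|S_{nn'}|=O(1/R)$, and the zeroth row and column vanish. The Neumann series in (2.7) gives

$$C_{|P|+S}-C_{|P|}=\sum_{n,n'\ne0}c_{nn'}f_n\otimes f_{-n'},\qquad\sum|c_{nn'}|\le\frac2L\sum|S_{nn'}|, \tag{2.8}$$

where $f_n=He^{2\pi ins/L}$ and $|f_n|\le1$.

For $t,t'\le3D$ we also have

$$C'=\bigoplus_{\rm walls}C_{|P|+S}+O(e^{-cD}) \tag{2.9}$$

in every norm $\|\cdot\|_{BB'}$, neighbours included. The difference solves the homogeneous equation in the vacuum and in $t<5D$, and it is exponentially small at $t=5D$ by (2.5). The maximum principle and the argument for (2.6) then apply.

The same comparison holds for the Dirichlet Green functions. By odd reflection it holds also for their derivatives at the wall. Hence, if $\Lambda_\mu$ denotes the interior Dirichlet-to-Neumann operator of $-\Delta+\mu$, then $\Lambda_{\mu'}=\bigoplus\sqrt{P^2+1}$ up to $O(e^{-cD})$ in trace norm.

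*The Gaussian factor.* Split $\phi$ in $\Omega$ into a Dirichlet field and the harmonic extension of its boundary values. These parts are independent, and the boundary values have inverse covariance $\mathsf N$. Gaussian integration gives

$$Z_G[\mu]=Z^{\rm Dir}[\mu]\left(\frac{2\pi\,{\det}'\mathsf N}{|\partial\Omega|}\right)^{1/2}e^{I[\mu]},\qquad I[\mu]=-\tfrac12\ln\det(\Lambda_\mu+\Lambda_{\rm ext}). \tag{2.10}$$

The relative perturbation of $\mathsf N$ has order $-2$ and is of trace class, so its Fredholm determinant equals the ratio of zeta determinants written here. The operator $\mathsf N-2|P|$ is smoothing and $\mathsf N$ has one zero mode, so the zeta function of $\mathsf N$ equals $-1$ at the origin. Thus ${\det}'\mathsf N/|\partial\Omega|$ is independent of $R$.

The Dirichlet heat trace of $\Omega$ satisfies [16]

$$\Theta(\tau)=\frac{|\Omega|}{4\pi\tau}-\frac{|\partial\Omega|}{8\sqrt{\pi\tau}}+\frac\chi6+O(\sqrt\tau/R).$$

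With our Wick ordering,

$$-2\ln Z^{\rm Dir}[1_\Omega]=\int_0^\infty\Big[(1-e^{-\tau})\Theta-\frac{|\Omega|e^{-\tau}}{4\pi}\Big]\frac{d\tau}\tau=\ln\frac{\det(1-\Delta_\Omega)}{\det(-\Delta_\Omega)}+{\rm const}\,|\Omega|.$$

The Mellin transform of $e^{-\tau}\Theta$ gives $\ln\det(1-\Delta_\Omega)\approx{\rm loc}$. Scaling gives $\det(-\Delta_\Omega)=R^{-\chi/3}\det(-\Delta_{\Omega_1})$.

It remains to evaluate $I$. In $I[\mu']$ we may drop $S$, whose trace norm is $O(1/R)$. Each wall then contributes $-\frac12$ times

$$\ln\big(2\sinh\tfrac L2\big)+\sum_{P\in2\pi\mathbb Z/L}\ln\frac{1+|P|/\sqrt{P^2+1}}2={\rm const}\,L+O(1/L),$$

by the trapezoidal rule. Next we expand the two Gaussian partition functions in (2.10) around $\mu'$:

$$I[1_\Omega]-I[\mu']=-\frac12\int_\Omega(1-\mu')\,(C'-C'^{\rm Dir})(x,x)\,dx+O(D^3/R).$$

The remainder is bounded by the squared Hilbert–Schmidt norm of $(1-\mu')C'$ on $\Omega$, which is $O((D/R)^2RD)$. By (2.4) and (2.7)–(2.9), the first-order term of one wall is

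$$\approx\oint k\,ds\ \cdot\ \frac1L\sum_P\frac1{4(P^2+1)(\sqrt{P^2+1}+|P|)}\approx{\rm const}\oint k\,ds.$$

Hence $I[1_\Omega]\approx{\rm loc}$, and

$$\ln\Big(\frac b{2\pi}Z_G[1_\Omega]\Big)\approx{\rm loc}-\frac\chi6\ln R+\frac12\ln\frac{\beta\det(-\Delta_{\Omega_1})\,{\det}'\mathsf N}{|\partial\Omega_1|}, \tag{2.11}$$

where $\mathsf N$ now refers to $\Omega_1$. Our task is reduced to proving that $W\approx{\rm loc}$.

## 3. Cluster expansion

We need the expansion for a family of systems, in the plane or on cylinders. In this section $C$ denotes the Green function of a form $\int(|\nabla\phi|^2+\mu\phi^2)$, where $\mu=1$ on the blocks and $\mu\le1$ within distance 1 of them. It may be $C$ or $C_0$ in plane coordinates, or $C'$, $C_{|P|+S}$ or $C_{|P|}$ in wall coordinates. The constants $M$ and $c$ of this section are independent of $b$ and of the container, once $R$ is large enough. The number of blocks is $\mathcal N=O(R^2)$.

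The interaction is $V=\sum_BV_B$, with

$$V_B=\int_B\Big[\lambda\big(U+\tfrac12{:}\phi^2{:}\big)+\alpha_UU+\sum_\sigma\alpha_\sigma{:}e^{iq_\sigma b\phi}{:}+\alpha_*{:}\phi^2{:}+\alpha_0\Big]. \tag{3.1}$$

Here $0\le\lambda(x)\le1$, and the $\alpha$'s are complex functions bounded by $b^{1/2}$. Each block is *active* or *passive*, and on active blocks $\lambda=1$ and $\alpha_*=0$. Any part of $\{\mu>0\}$ not covered by blocks counts as passive, with $\lambda=0$. There are two cases.

- For the real gas, all of $\Omega$ is active.
- For an auxiliary system, every component of the passive region has diameter of order $R$ or more. Every passive block lies within distance $M$ of a passive unit disk on which $\lambda=0$ and $\mu=1$. We then put $e^W=\langle e^V\rangle_C$.

Let $\xi$ be the indicator function of $[-\pi/b,\pi/b]$ convolved with the standard Gaussian. Its translates by multiples of $2\pi/b$ sum to 1. We insert this identity for the mean field $\bar\phi_B$ of every active block. Using the periodicity of $U$ and shifting the Gaussian field, we obtain

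$$e^W=\sum_he^{-E/2}\Big\langle\prod_BF_B(\psi+m)\Big\rangle_C,\qquad m=-(1-C)h,\quad E=(h,(1-C)h). \tag{3.2}$$

Here $F_B(u)=\xi(\bar u_B)e^{V_B(u)}$, with $\xi$ omitted on passive blocks. The function $h$ equals a multiple of $2\pi/b$ on each active block and vanishes elsewhere. For the real gas $h$ is taken modulo constants, because the sum over constants extends the $y$ integral of (2.2) to the whole line. Thus (3.2) agrees with (2.3).

*Atoms.* Let $J$ be the set of blocks that touch a discontinuity of $h$. Put

$$j(h)=\frac b{2\pi}\sum_{B,B'\ \rm touching}|h_B-h_{B'}|,$$

so that $|J|\le2j(h)$. Writing $F_B=1+(F_B-1)$ outside $J$ produces a sum over sets $Y\supset J$. Split $Y$ into components connected through neighbours. Each component of diameter at most $\sqrt R$ is a *small atom*. All the other components together form one *big atom*.

On the scale $\sqrt R$ the container is nearly a plane or a half-plane. The part of $\nabla h$ carried by a small atom $A$ is curl-free. It is therefore the gradient of a unique function $h_A$ supported within distance $M\,{\rm diam}\,A$ of the atom. This function is constant on each passive component, hence zero there. The remainder $h-\sum h_A$ is assigned to the big atom. The pairs $(Y,h)$ thus correspond one-to-one to families of atoms $A=(Y_A,h_A)$ that are *compatible*: no two are neighbours, and at most one is big.

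The *size* of an atom is $n_A=|Y_A|+j(h_A)$. The *shadow* $\Sigma_A$ of a small atom consists of the blocks within distance $Mn_A$ of it, and it contains the support of $h_A$. The shadow of a big atom consists of all blocks. Then

$$\#\{A:\ n_A=n,\ B\in\Sigma_A\}\le M^n. \tag{3.3}$$

For big atoms this holds because each component has at least $c\sqrt R$ blocks, which pays for its $\mathcal N$ possible positions.

*Properties of the covariance.* Let $\delta$ be a pseudo-distance between blocks, capped at $\sqrt R$. We use $c|\tilde d(x)-\tilde d(y)|$ for $C$ and $c|x-y|$ for $C_0$. The choice $\delta=0$ is always allowed. A shadow has $\delta$-diameter at most $Mn_A$.

Taylor's formula gives $C_0=\Gamma_\infty$, where

$$\Gamma_\rho(x)=\int_0^\rho\Big(1-\frac{|x|}r\Big)_+^2\,\nu(dr),\qquad 0\le\nu(dr)=-\frac{r^2K_0'''(r)}{4\pi}\,dr\le M\frac{dr}r.$$

The functions $(1-|x|/r)_+^2$ are positive definite in the plane [17]. For a small fixed $\eta_0$, define

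$$Q_B(u)=(1-2\eta_0)\int_Bu^2+10\eta_0\int_B(u-\bar u_B)^2\quad(B\text{ active}),\qquad Q_B(u)=\int_B\lambda u^2\quad(B\text{ passive}).$$

Write $\|\psi\|_C^2=(\psi,C^{-1}\psi)$. We shall use only the following four properties, in which $u=\psi+m$ and $\eta>0$ is fixed:

$$C-\Gamma_1\ \text{is positive semidefinite, with a bounded kernel;} \tag{3.4}$$

$$\sum_BQ_B(u)\le(1-\eta)(\|\psi\|_C^2+E),\qquad\sum_B\|u\|_{H^1(B)}^2\le\|\psi\|_C^2+E,\qquad E\ge\frac{c\,j(h)}{b^2}; \tag{3.5}$$

$$\sum_{B'\text{ not a neighbour of }B}e^{\delta(B,B')}\|C\|_{BB'}\le M; \tag{3.6}$$

$$\sum_Be^{\delta(B,\Sigma_A)}\sup_B|m_A|\le\frac{M\,j(h_A)}b,\qquad m_A=-(1-C)h_A. \tag{3.7}$$

To prove (3.4), use the trial function $\Gamma_1\omega$ in the variational formula for $(\omega,C\omega)$. Since $\Gamma_1$ has range 1 and $0\le\Gamma_1\le(1-\Delta)^{-1}$, we get $(\omega,C\omega)\ge(\omega,\Gamma_1\omega)$. Boundedness was shown after (2.5).

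To prove (3.5), put $\phi=u+h$ and complete the square:

$$\|\psi\|_C^2+E=\int|\nabla\phi|^2+\int\mu(\phi-h)^2.$$

This gives the second inequality. The third follows from Poincaré's inequality around each pair of touching blocks. For small $\eta_0$, subtracting $\sum Q_B$ leaves at least

$$\frac12\int|\nabla\phi|^2+2\eta_0\int_{\rm active}u^2+\int_{\rm passive}(\mu-\lambda)\phi^2.$$

Poincaré's inequality between each passive block and its nearby disk with $\lambda=0$ now gives the first inequality.

Property (3.6) follows from (2.6) and the maximum-principle bound (2.5), or its analogue for the other covariances. No decay rate along the wall is needed.

To prove (3.7), extend $h_A$ by reflection across any wall near which it is nonzero. For a big atom of the real gas, first subtract the mean of $h_A$, and cut off the reflected part smoothly at a distance proportional to $R$. Let $g$ be a unit-scale mollification of the result. Then, on the blocks,

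$$(1-C)h_A=(h_A-g)-C\big[\mu(h_A-g)+\Delta g\big].$$

Summed over unit cells, the suprema of $\mu|h_A-g|$ and $|\Delta g|$ are at most $Mj(h_A)/b$. The cutoff adds $O(R^{-1}\|\nabla h_A\|_1+R^{-2}\|h_A\|_1)$, which is $O(j(h_A)/bR)$ by Poincaré's inequality. All these cells lie at bounded $\delta$-distance from $\Sigma_A$. Hence (2.5) and Harnack's inequality give (3.7).

These properties survive convex combinations of the data $(C,m,E)$. Only the first two inequalities of (3.5) need comment. By Legendre transformation, each is equivalent to an inequality

$$(\omega,C\omega)+2(\omega,m)-E\le\sum_B\mathcal Q_B^*(\omega)\quad\text{for all }\omega,$$

where $\mathcal Q_B^*$ is the dual of the corresponding single-block form. This is linear in the data and additive over blocks.

*Estimate of the block factors.* We allow an additional complex shift $f$ of the field, with $|f|\le1$. Following Nelson's method, put $\rho=b^5$ and split $\psi=\psi_<+\psi_>$, where $\psi_<$ has covariance $\Gamma_\rho$. Put $v=\psi_>+m$. Let $V_B^\rho$ be the average of $V_B(\psi+m+f)$ over $\psi_<$, and let

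$$X_B=|V_B-V_B^\rho|+(\bar\psi_{<,B})^2.$$

For any fixed $\theta$, small $b$ and any set $Y'$ of blocks, we claim

$$\Big\langle\exp\Big(\frac\theta b\sum_{Y'}X_B\Big)\Big\rangle_{\psi_<}\le M^{|Y'|}\exp\Big(b\int_{Y'}v^2\Big). \tag{3.8}$$

At the cost of $4^{|Y'|}$, we replace the moduli by real parts with coefficients of order $1/b$. By Hölder's inequality, the exponential and quadratic terms can be treated separately.

For the exponential terms, average successively over the dyadic layers of $\Gamma_\rho$. The layer $(r,2r)$ contributes, in a cell of side $r$, a conditionally centred variable bounded by $Mb^{-2}r^{7/4}$. The cells split into 16 families of conditionally independent variables. Hölder's and Hoeffding's inequalities give the factor $\exp(Mb^{-6}r^{3/2}|Y'|)$. The product over layers is at most $\exp(Mb^{3/2}|Y'|)$.

For the quadratic terms, $\Gamma_\rho$ has operator norm at most $M\rho^2$ and squared Hilbert–Schmidt norm at most $M\rho^2|Y'|$. The Gaussian integral is thus at most $\exp[Mb^{-2}\rho^2(|Y'|+\int_{Y'}v^2)]$. This proves (3.8).

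In $V_B^\rho$ the Wick constant is $\nu([\rho,\infty))=O(|\ln b|)$. Let $[v]$ be the distance from $v$ to $(2\pi/b)\mathbb Z$. By (2.1) and the coprimality of the charges,

$${\rm Re}\,U^\rho(v+f)\le-c[v]^2+M|\ln b|,\qquad|U^\rho(v+f)|\le M(v^2+|\ln b|).$$

With $x=(|\bar v_B|-\pi/b)_+$, the factor $\xi$ has modulus at most $Me^{-x^2/8+(\bar\psi_{<,B})^2}$. Pointwise on $B$ we also have $\bar v_B^2\le4[v]^2+4(v-\bar v_B)^2+8x^2$. Put $T_B=\|v\|_{L^3(B)}+X_B/b$. For small $\eta_0$, any fixed $\epsilon>0$ and small $b$, these bounds give

$$1+|F_B|\le G_B:=b^{-M}\exp\Big(\tfrac12Q_B(v)+\epsilon\int_Bv^2+2T_B\Big).$$

If $T_B\le b^{-1/6}$, we expand $U^\rho$ to second order. Its linear and quadratic terms cancel in $U+\frac12{:}\phi^2{:}$ by (2.1), so $|F_B-1|\le Mb^{1/6}$. In all cases, therefore,

$$|F_B-1|\le Mb^{1/6}+e^{-b^{-1/6}}G_B.$$

To average $\prod_{Y'}G_B$, first apply (3.8), and then Hölder's inequality with an exponent $r>1$. Choose $r-1$ and $\epsilon$ so small that

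$$r\sum_B\Big[Q_B(v)+2(\epsilon+b)\int_Bv^2\Big]\le(1-\eta/2)(\|\psi_>\|_C^2+E).$$

The quadratic factor is then a Gaussian integral bounded by $b^{-M|Y'|}e^{(1-\eta/2)E/2}$. Its determinant is controlled by the trace of the covariance of $\psi_>$, which is at most $M|Y'||\ln b|$.

By Sobolev's inequality and (3.5), the function $\sum_{Y'}\|\psi_>\|_{L^3(B)}$ has Lipschitz constant $M|Y'|^{1/2}$ in $\|\cdot\|_C$. Its mean is at most $M|Y'||\ln b|^{1/2}$. Likewise $\sum_{Y'}\|m\|_{L^3(B)}\le M(|Y'|E)^{1/2}$. Gaussian concentration thus bounds the other Hölder factor by $b^{-M|Y'|}e^{\eta E/8}$.

Together these give $e^{-E/2}\langle\prod_{Y'}G_B\rangle\le b^{-M|Y'|}e^{-\eta E/8}$. Using $|J|\le2j(h)$ and the last inequality of (3.5), we conclude that

$$e^{-E/2}\Big\langle\prod_J|F_B|\prod_{Y\setminus J}|F_B-1|\Big\rangle\le\prod_A\varepsilon_A,\qquad\varepsilon_A=(Mb^{1/6})^{|Y_A|}e^{-cj(h_A)/b^2}. \tag{3.9}$$

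*Decoupling of the atoms.* For a compatible family, introduce parameters $s_{AA'}$, with $s_{AA}=1$. Multiply by $s_{AA'}$ the covariance between $Y_A$ and $Y_{A'}$, the shift $m_{A'}$ on $Y_A$, and the energy $E_{AA'}=(h_A,(1-C)h_{A'})$. Differentiation with respect to $s_{AA'}$ inserts the *line*

$$(\partial_A,C\partial_{A'})+(m_{A'},\partial_A)+(m_A,\partial_{A'})-E_{AA'}, \tag{3.10}$$

where $\partial_A$ is the functional derivative on $Y_A$. This identity is first used with a short-distance cutoff, which the uniform bounds allow us to remove.

The forest formula [18] writes the value at $s=1$ as a sum over forests on the atoms. One differentiates once for each forest line and integrates its parameter over $[0,1]$. The derivative is evaluated with $s_{AA'}$ equal to the least parameter on the path from $A$ to $A'$, and zero if there is no path.

Each such matrix $s$ is a convex combination of the 0–1 matrices of partitions. For a partition, (3.4) and (3.5) hold part by part. By convexity, (3.9) holds throughout the interpolation. The averages factorize over the trees of the forest. Thus $e^W$ is the partition function of a hard-core gas of *polymers*. A polymer is a compatible set of atoms, and its activity is a sum over its spanning trees.

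At each end, a term of a line either differentiates one block factor in a direction of unit supremum norm, or involves $h_A$ and differentiates nothing. We call these $|Y_A|+1$ possibilities the *ports* of $A$. For $|f|\le\frac12$, Cauchy's formula and (3.9) show that $k$ derivatives on one block cost at most $(2e)^kk!$.

For a given port of $A$, sum the moduli of the coefficients of (3.10) over all $A'$, with the weight $e^{\delta(\Sigma_A,\Sigma_{A'})}\varepsilon_{A'}^{1/2}$. Call the result $x$. By (3.3), (3.6), (3.7) and $|h_{A'}|\le2\pi j(h_{A'})/b$, as $b\to0$,

$$x=o(1)\ \text{ for a block port},\qquad x=o(1)\,j(h_A)/b\ \text{ for the port of }h_A.$$

We now sum rooted trees from the leaves inward. The $k$ unordered descendants at a port carry a factor $1/k!$. Allowing for one more line to the parent, a block port gives at most $\sum_k(k+1)(2e)^{k+1}x^k\le6$. The port of $h_A$ gives at most $e^{j(h_A)/b}$. For small $b$,

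$$6^{|Y_A|}\,e^{j(h_A)/b}\,e^{Mn_A}\,\varepsilon_A\le\varepsilon_A^{1/2},$$

so the induction on the depth of the tree closes.

Define the *extent* of a set of atoms as its total size plus the $\delta$-diameter of the union of its shadows. We have shown that the moduli of the activities, weighted by $e^{3\,{\rm extent}}$, sum to $o(1)$ over the polymers whose shadows contain a given block.

The Kotecký–Preiss theorem [19] concerns activities $z$ and nonnegative functions $a$, $g$ that satisfy $\sum_{\pi'\text{ incompatible with }\pi}|z(\pi')|e^{a(\pi')+g(\pi')}\le a(\pi)$ for every polymer $\pi$. It states that the cluster series of the logarithm converges. Moreover, the clusters incompatible with $\pi$, weighted by $e^{\sum g}$, have total modulus at most $a(\pi)$. Taking $a$ to be the total size and $g$ the extent, we obtain

$$W=\sum_{\mathcal X}w(\mathcal X),\qquad\sum_{\mathcal X:\,B\in Y(\mathcal X)}|w(\mathcal X)|\,e^{{\rm extent}(\mathcal X)}\le1. \tag{3.11}$$

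Each $w(\mathcal X)$ depends only on the data in the shadows of the cluster $\mathcal X$. We record three consequences.

(i) The terms are analytic in $\alpha$, and $|W|\le\mathcal N$. For real $\alpha$, the symmetry $(\psi,h)\to(-\psi,-h)$ shows that $W$ is real. Hence $W$ does not depend on the blocks or on which of them are active.

(ii) Suppose the active region lies in a wall layer of width $O(D)$. Then $W[f]=\ln\langle e^{V(\psi+f)}\rangle_C$ is analytic and bounded by $\mathcal N$ for $\|f\|_\infty\le1/D$. Indeed, the only new factor in (3.2) is $\prod_Ae^{(h_A,f)}$. Integration along normals gives $\|h_A\|_1\le MDj(h_A)/b$, so this factor is absorbed in $\varepsilon_A$.

(iii) Suppose two covariances obeying (3.4)–(3.7) differ by at most $\epsilon$ in all norms $\|\cdot\|_{BB'}$ on some set of blocks. Then the cluster weights with shadows in this set differ by $O(\mathcal N^4\epsilon)$ in total modulus. To see this, differentiate the activities along the segment joining the covariances. Either one tree line is replaced by its variation, or one line is added, possibly from an atom to itself. The tree sum above, with $\delta=0$, bounds the weighted variation of the activities by $O(\mathcal N^3\epsilon)$. Cauchy's estimate in the activities then gives the claim.

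## 4. Bulk and wall contributions

From now on $b$ is fixed and small, and constants may depend on it. Let $\theta$ be a smooth step, rising from 0 on $(-\infty,0]$ to 1 on $[1,\infty)$. Put $\lambda_1=\theta(d-D)$ and $\lambda_2=1-\theta(d-2D)$. With the covariance $C$, we compare the real gas with three auxiliary systems:

- $W_{\rm bulk}$ has $\lambda=\lambda_1$.
- $W_{\rm wall}$ has $\lambda=\lambda_2$ and $\alpha_*=\frac12(1-\lambda_2)(1-\mu')$.
- $W_{\rm band}$ has $\lambda=\lambda_1\lambda_2$ and the same $\alpha_*$.

The passive blocks are those meeting $\{d<D+2\}$ when $\lambda_1$ is present, and those meeting $\{d>2D-1\}$ when $\lambda_2$ is present. A cluster whose shadows avoid one of these two regions cancels in $W-W_{\rm bulk}-W_{\rm wall}+W_{\rm band}$. Every other cluster has extent at least $cD$. By (3.11),

$$W=W_{\rm bulk}+W_{\rm wall}-W_{\rm band}+O(R^2e^{-cD}). \tag{4.1}$$

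*The bulk term.* On $\{d>D/2\}$, the maximum principle gives $C-C_0=O(e^{-cD})$ in all block norms. By (iii) we may use $C_0$, for which (3.11) gives exponential decay in every direction.

Since $W_{\rm bulk}$ does not depend on the blocks, we may choose them at random. Take a unit square grid with uniformly distributed position and orientation. Declare a square active if $d>D+3+\tau_B$ at its centre, where the $\tau_B$ are independent and have a common smooth density supported in $(0,1/10)$. Each passive square has a passive side-neighbour nearer to the wall, so the passive components are macroscopic.

Share each $w(\mathcal X)$ equally among the squares of $Y(\mathcal X)$. Let $u(x)$ be the average share of the square containing $x$, counting only clusters whose shadows lie within $D/2$ of $x$. Then $W_{\rm bulk}=\int u\,dx+O(R^Me^{-cD})$.

The number $u(x)$ is a Euclidean-invariant functional of the function $d$ on the disk of radius $D/2$ about $x$. It vanishes for $d(x)\le D/4$ and is constant for $d(x)\ge2D$. Near the distance function of a straight wall, this functional has two derivatives in the supremum norm, bounded by powers of $D$. Indeed, for a fixed set of active squares it is analytic in $\lambda$ by (i). The probability of that set is a product of $O(D^2)$ smooth functions of the values of $d$.

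In tangential and normal coordinates at $x$,

$$d(x+y)=d(x)+y_2-\tfrac12k(s)y_1^2+O(D^3/R^2).$$

Hence $u(x)=u_0(d)+k(s)u_1(d)+O(D^M/R^2)$ for $d\le2D$, with $u_0$ and $u_1$ independent of the container. The area element is $(1-kd)$ times that of the coordinates $(s,d)$. Integration gives

$$W_{\rm bulk}\approx{\rm loc}. \tag{4.2}$$

*The wall terms.* In $W_{\rm wall}$ and $W_{\rm band}$ we change the Gaussian measure from $C$ to $C'$. Its normalization cancels in their difference. The interaction becomes

$$\int\Big[\lambda\big(U+\tfrac12{:}\phi^2{:}\big)+\tfrac12\lambda_2(\mu'-1){:}\phi^2{:}\Big],$$

which is supported in $d\le2D+1$. The rest of the argument is the same for both systems.

We pass to the coordinates $(s,t)$. The area element is multiplied by $|\Phi'|^2$. The change of Wick ordering multiplies ${:}e^{iq_\sigma b\phi}{:}$ by $|\Phi'|^{-\beta q_\sigma^2/2}$ and adds $(2\pi)^{-1}\ln|\Phi'|$ to ${:}\phi^2{:}$. As in [3], the geometry has become a one-body potential. By (2.4), the interaction has the form (3.1), with $\lambda$ depending only on $t$ and

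$$\alpha(s,t)=k(s)\,\alpha^{(1)}(t)+O(D^4/R^2),\qquad\alpha^{(1)}=O(D^2). \tag{4.3}$$

The function $\alpha^{(1)}$ does not depend on the container. We use rectangular blocks and take the active region to be a full band, on which $\alpha_*$ vanishes. By (2.9) and (iii), the walls decouple. For each wall we are left with a function $W_S[\alpha,f]$, computed with the covariance $C_{|P|+S}$ on $O(RD)$ blocks.

The global shape of the vacuum now enters only through $S$. We claim that

$$W_S[\alpha,0]\approx W_0[\alpha,0]. \tag{4.4}$$

Besides (3.4)–(3.7), the proof uses only that $S$ annihilates constants and that $\sum|S_{nn'}|=O(D^2/R)$. Interpolate linearly between the two covariances, with parameter $\tau$, and let $\partial_n$ be the derivative in the direction $f_n$. Gaussian differentiation and (2.8) give

$$\frac{dW}{d\tau}=\frac12\sum_{n,n'\ne0}c_{nn'}\big(\partial_nW\,\partial_{-n'}W+\partial_n\partial_{-n'}W\big),\qquad\sum|c_{nn'}|=O(D^2/R^2). \tag{4.5}$$

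By (ii) and Cauchy's estimate, the first and second derivatives are $O(RD^2)$ and $O(RD^3)$ for $\|f\|_\infty\le1/(2D)$. Thus $dW/d\tau=O(D^6)$ on this ball. A second use of Cauchy's estimate shows that $\partial_nW$ at $f=0$ changes by only $O(D^7)$ along the interpolation.

At $\tau=0$, $\alpha=0$ and $f=0$, translation invariance along the wall gives $\partial_nW=0$ for $n\ne0$. Switching on (4.3) changes this derivative by $O(D^4)$. Hence $\partial_nW=O(D^7)$ at $f=0$, for all $\tau$ and all $n\ne0$. Inserting this improved bound into (4.5) gives $dW/d\tau=O(D^5/R)$ at $f=0$. This proves (4.4).

We use (4.4) a second time, to replace $|P|$ by $P\tanh(\ell P)$ with $\ell=R_*/D$. The difference vanishes at $P=0$, and its Fourier entries sum in modulus to $O(L/\ell^2)=O(D^2/R)$. The new operator describes an empty slab $-\ell<t<0$ with a Neumann condition at its far side.

For the slab, (3.4) and (3.5) hold as before. Moreover, (3.6) and (3.7) hold with $\delta=\min(c|s-s'|/\ell,\sqrt L)$. To see this, repeat the proof of (2.5) on the unrolled cylinder with $w=e^{\pm cs/\ell}v(t)$. Take $v=\cos(c(t+\ell)/\ell)$ in the slab, where $w$ is then harmonic. Continue $v$ to a constant for $t\ge1$, with $v''=O(1/\ell)$. The same bound shows that, on a window of length $L/2$, the covariances of the cylinder and of the unrolled strip differ by $O(e^{-cL/\ell})$ in all block norms.

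The slab system at $\alpha=0$ is translation invariant. Its first derivative in $\alpha$ therefore depends only on the average of $\alpha$ over $s$. By (i), the second-order remainder is $O(RD\,\|\alpha\|_\infty^2)=O(D^5/R)$. We may thus replace (4.3) by $\bar k\,\alpha^{(1)}(t)$, where $\bar k=\pm2\pi/L$.

Now regard $\bar k$ as an independent complex parameter, with $|\bar k|\le c/D^2$. Cut the cylinder into equal columns of width between 1 and 2. Clusters of extent below $c\min(L/\ell,\sqrt L)$ contain no big atom and fit into windows of length $L/2$. By (iii), we may compute them on the unrolled strip. The other clusters are bounded by (3.11). This gives

$$W=L\,g(\bar k)+O\big(L^Me^{-c\min(L/\ell,\sqrt L)}\big), \tag{4.6}$$

where $g$, the cluster sum per unit length of the strip, is analytic and $O(D)$.

The function $g$ does not depend on the column width. Indeed, at fixed $\ell$ and $D$ the argument applies to arbitrarily large $L$, with $L$ in the role of $R$ in section 3. With unit columns and one odd column, it shows that $W/L$ has a limit as $L\to\infty$ through all real values. Every column width must give this limit.

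Each wall thus contributes $Lg(0)\pm2\pi g'(0)+O(D^5/R)$. The signs add up to $\chi$, so $W_{\rm wall}-W_{\rm band}\approx{\rm loc}$. Together with (4.1) and (4.2), this proves

$$W\approx{\rm loc}. \tag{4.7}$$

## 5. Canonical ensemble

We now take two species, with charges $(Q,-1)$. Let $Z_N(\Omega)=e^{-\beta F}$ be the term of (1.2) with $N$ particles, including the factorials but not the fugacities. Here $N$ is a multiple of $1+Q$. By scaling,

$$Z_N(r\Omega_1)=r^{\kappa N}Z_N(\Omega_1),\qquad\kappa=2-\beta Q/2.$$

Keep the fugacities (2.1) and put $\bar z=(z_1z_2^Q)^{1/(1+Q)}$. Choose $r$ so that the mean particle number in $\Omega=r\Omega_1$ is $N$. This $r$ minimizes $\ln\Xi(r\Omega_1)-\kappa N\ln r$, which is convex in $\ln r$.

The characteristic function of the particle number is $\varphi(y)=\Xi(e^{iy}z)/\Xi(z)$. It has period $2\pi/(1+Q)$. Multiplying the fugacities by $e^{iy}$ amounts to taking $\alpha_U=e^{iy}-1$, so

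$$\ln\varphi(y)=(e^{iy}-1)|\Omega|\sum_\sigma\zeta_\sigma/b^2+W(y)-W(0).$$

By (i), $W(y)$ is analytic for $|y|\le b^{1/2}/2$ and bounded by $M|\Omega|$, with $M$ independent of $b$. For $|y|\le b^{1/2}/4$, its second derivative is at most $M|\Omega|/b$, which is small compared with that of the first term. The variance $\mathcal V$ of the particle number is therefore of order $|\Omega|$. For real $y$ in this range, $|\varphi(y)|\le e^{-cy^2|\Omega|}$ and $(\ln\varphi)'''=O(|\Omega|)$.

For $b^{1/2}/4\le|y|\le\pi/(1+Q)$, the identity $(y+Qx)+Q(y-x)=(1+Q)y$ gives

$$\max_x\,[\zeta_1\cos(y+Qx)+\zeta_2\cos(y-x)]\le\zeta_1+\zeta_2-cb.$$

Take the modulus inside the sine-Gordon average and use the estimate of the exponential terms in (3.8). Since $|W(0)|\le M|\Omega|$ and $|\ln Z_G|\le M|\Omega|$, we get

$$|\varphi(y)|\le\exp\big[-(c/b-M|\ln b|)\,|\Omega|\big].$$

This is exponentially small when $b$ is small. Fourier inversion now shows that the probability of exactly $N$ particles is $(1+Q)(2\pi\mathcal V)^{-1/2}(1+o(1))$. Equivalently,

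$$\ln Z_N(\Omega_1)=\min_r\big[\ln\Xi(r\Omega_1)-\kappa N\ln r\big]-N\ln\bar z+\ln\frac{1+Q}{\sqrt{2\pi\mathcal V}}+o(1). \tag{5.1}$$

## 6. Final results and conclusion

Equations (2.3), (2.11) and (4.7) give (1.3) in each window $R_*\le R\le4R_*$, with three local coefficients that may still depend on $R_*$. To remove this dependence, take $\Omega_1$ to be a disk. Compare the windows $R_*$ and $2R_*$ at $R=2R_*$, $3R_*$ and $4R_*$. The coefficients of the area, the perimeter and $\chi$ differ by $O(D^M/R_*^3)$, $O(D^M/R_*^2)$ and $O(D^M/R_*)$, respectively.

These differences are summable over dyadic $R_*$. The coefficients may therefore be replaced by their limits, for every container, within the stated error. Returning to the original unit of length changes only $p$, $\gamma$ and $a$. This completes the proof of (1.3).

The universal terms can be written with conformal maps. Let $G$ map the exterior of the unit disk onto the unbounded component of the complement of $\Omega$, with $G(\infty)=\infty$. Let $G_i$ map the unit disk onto the $i$-th hole. Define

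$$\mathcal L(\Omega)=\frac1\pi\int_{|w|>1}\Big|\frac{G''}{G'}\Big|^2-4\ln|G'(\infty)|+\sum_i\left[\frac1\pi\int_{|w|<1}\Big|\frac{G_i''}{G_i'}\Big|^2+4\ln|G_i'(0)|\right].$$

Give the Riemann sphere a metric that is Euclidean on a large disk containing $\Omega$. The gluing formula [20] states that $\det(-\Delta_\Omega)\,{\det}'\mathsf N/|\partial\Omega|$, multiplied by the Dirichlet determinants of the complementary components, depends on $\Omega$ only through $\chi$. Evaluating those determinants by the Polyakov–Alvarez formula, as in [21], turns (1.3) into

$$-\ln\Xi=-\beta p|\Omega|+\beta\gamma|\partial\Omega|-\frac1{24}\mathcal L(\Omega)+a_\chi+O\!\left(\frac{(\ln R)^M}R\right), \tag{6.1}$$

where $a_\chi$ depends on the container only through $\chi$.

For an ellipse with semi-axes $R_1$ and $R_2$, the universal term $-\mathcal L/24$ equals $\frac1{12}\ln(R_1R_2)$. For an annulus with radii $R_1<R_2$, it equals $\frac16\ln(R_2/R_1)$. The same functional $\mathcal L$ appears for the determinantal one-component plasma [6, 7]. Here its coefficient is independent of the temperature and of the composition of the gas.

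For the canonical ensemble, we insert (1.3) into (5.1). By (i) and Vitali's theorem, the leading term of $\ln\Xi$ may be differentiated with respect to the logarithm of the fugacity. This gives $\mathcal V=(2N/\kappa)(1+o(1))$. The minimum in (5.1) lies at bounded distance from $r_0=(\kappa N/2\beta p|\Omega_1|)^{1/2}$. Expanding around $r_0$ and rescaling to a fixed density, we obtain

$$\beta F=AN+B\sqrt N+\Big(\frac\chi{12}+\frac12\Big)\ln N+{\rm const}+o(1). \tag{6.2}$$

The term $(\chi/12)\ln N$ is the counterpart of the one found on the sphere in [3]. The additional $\frac12\ln N$ comes from the width of the particle-number distribution. It is absent from the Legendre transform of the grand potential, which is the quantity a density-functional calculation determines. In our containers, the equality of the two logarithmic terms proposed in [3] therefore holds for that transform, but not for $-\ln Z_N$.

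In conclusion, (1.3) and (6.2) answer the question about other geometries raised in [3], for all smooth connected planar containers with plain hard walls and on an interval of temperatures. The threshold $\beta_0$ is small, and we have not shown it to be uniform in the charges. The proof does not reach the rest of the conducting regime.
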